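\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Av}{\mathbf{A}}
\newcommand{\Iv}{\mathbf{I}}
\newcommand{\Dv}{\mathbf{D}}
\newcommand{\Ev}{\mathbf{E}}
\newcommand{\Hv}{\mathbf{H}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\fv}{\mathbf{f}}
\newcommand{\gv}{\mathbf{g}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\Lv}{\boldsymbol{\Lambda}}
\newcommand{\dv}{\boldsymbol{\delta}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\pd}{\partial_t^{\Delta}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

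\begin{document}

\title{Runge--Kutta generalized Convolution Quadrature\\ for wave scattering in retarded time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Generalized convolution quadrature (gCQ) was devised to bring variable time steps to wave scattering. For sectorial problems, graded meshes are known to remove the order reduction caused by singular data. We show that for an incident plane wave this is impossible in physical time: no choice of time mesh or order gives a rate above the one set by the singularity. We then remove the obstruction by applying gCQ in retarded time, measured at each boundary point from the arrival of the wavefront. The resulting method is stable for every Lipschitz obstacle, every boundary element space and every time mesh. For smooth, strictly convex obstacles in three dimensions, the $s$-stage Radau IIA version converges with order $s$ in the maximum norm for incident waves with an algebraic singularity, and with the same order behind the front of a discontinuous wave. A pulse of width $\eps$ needs $O(\log(1/\eps))$ time steps, against at least a multiple of $1/\eps$ in physical time. For the fully discrete method we obtain arbitrarily high algebraic order in the total number of space--time unknowns, and this number can be made to grow more slowly than any given power of the bandwidth. The analysis extends the sectorial technique to transfer operators that are analytic only in a half-plane.
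\end{abstract}

\section{Introduction}

Let $\Omega\subset\bR^3$ be a bounded sound-soft obstacle with boundary $\Gamma$ and outer normal $\nu$. It is hit by the plane wave $g(\theta-d\cdot x)$, where $\theta$ is time, $|d|=1$, and $g$ vanishes on $(-\infty,0]$. The normal derivative $\eta$ of the total field solves
\begin{equation}\label{bie}
\int_\Gamma\frac{\eta(\theta-|x-y|,y)}{4\pi|x-y|}\,d\Gamma_y=g(\theta-d\cdot x),\qquad x\in\Gamma .
\end{equation}
For $x$ outside $\Omega$, the left-hand side is minus the scattered field. We are interested in signals $g$ that are singular or very short, and in time meshes
\begin{equation}\label{mesh}
\Delta=\{0=t_0<t_1<\dots<t_N=T\},\qquad \tau_n=t_n-t_{n-1},\qquad \tau_{\min}=\min_n\tau_n .
\end{equation}
We denote by $c_\Delta\ge1$ the largest ratio of two neighbouring steps, taken in either order.

Lubich's convolution quadrature \cite{Lu94} is a standard discretization of \eqref{bie} with uniform steps. Its generalization to variable steps, the gCQ, was introduced for such equations by Lopez-Fernandez and Sauter \cite{LS13,LS16}; see also \cite{BF}. The error bounds in these papers require smooth data with several vanishing derivatives at the origin. They are expressed through the largest step, so they show no gain from refinement. Guo and Lopez-Fernandez \cite{GL} proved such a gain for transfer operators that are analytic in the cut plane and bounded there by $M|z|^{-\alpha}$, $0<\alpha<1$. For data behaving like $t^\beta$, a graded mesh then restores the full order of the Runge--Kutta gCQ, up to a logarithm. Their class does not contain wave scattering, for which they name \cite{LS16} as the state of the art. Recent work on \eqref{bie} treats high polynomial degrees \cite{Ri} and refinement in space \cite{CGLN}. We know of no result in which variable steps restore the order of convolution quadrature for a singular incident plane wave.

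We prove such a result under the following hypotheses.

\begin{assumption}\label{ass:obs}
The obstacle $\Omega$ is convex, and $\Gamma$ is $C^\infty$ with positive Gaussian curvature.
\end{assumption}

\begin{assumption}\label{ass:RK}
The Runge--Kutta method is the Radau IIA method with $s\ge2$ stages.
\end{assumption}

\begin{assumption}\label{ass:data}
The signal $g$ belongs to $C^{s+2}((0,T])$, and there is a nondecreasing function $\omega$ such that $t^j|g^{(j)}(t)|\le\omega(t)$ for $0<t\le T$ and $0\le j\le s+2$.
\end{assumption}

Our first theorem says that the result of \cite{GL} has no analogue for \eqref{bie} as it stands. The wavefront reaches different points of $\Gamma$ at different times, so there is no instant towards which to refine.

\begin{theorem}\label{thm:lower}
Under Assumption~\ref{ass:obs} there is a bounded interval $J$ with the following properties.
\begin{enumerate}[label=(\roman*)]
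\item Let $g(t)=t^\beta$ with $\beta>1$. For every $M\ge1$ and all functions $a_j$ and $v_j$,
\[
\sup_{J\times\Gamma}\Big|\eta(\theta,x)-\sum_{j=1}^Ma_j(\theta)v_j(x)\Big|\ge c\,M^{-(\beta-1/2)} .
\]
\item Let $g(t)=g_0(t/\eps)$ with $0\ne g_0\in C_c^\infty(0,1)$ and $\eps$ small, so that $\sup_{J\times\Gamma}|\eta|\le C/\eps$. If $\tilde\eta$ is piecewise polynomial in $\theta$, of degree at most $s$, on a mesh with at most $c/\eps$ steps, then $\sup_{J\times\Gamma}|\eta-\tilde\eta|\ge c/\eps$.
\end{enumerate}
The constants $c,C>0$ are independent of $M$, $\eps$ and the approximation.
\end{theorem}

Part (i) covers every method with $M$ temporal degrees of freedom shared by all points of $\Gamma$, whatever its mesh and order, even if space is not discretized.

We therefore change the time variable. Put $t=\theta-d\cdot x$ and $\lambda(t,x)=\eta(t+d\cdot x,x)$. Then \eqref{bie} becomes
\begin{equation}\label{ret}
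\int_\Gamma\frac{\lambda(t-\psi(x,y),y)}{4\pi|x-y|}\,d\Gamma_y=g(t),\qquad \psi(x,y)=|x-y|-d\cdot(x-y)\ge0 .
\end{equation}
This is again a causal convolution equation with an explicit transfer operator, and we apply the gCQ of \cite{LS16} to it. In an existing implementation, this amounts to replacing the distance by $\psi$ in the exponent of the Green's function and using the right-hand side $g(t)$. Let $\Lambda_{n,i}\approx\lambda(t_{n,i})$ be the stage values, and let $\lambda_\Delta$ be their interpolant, of degree $s-1$ on each $(t_{n-1},t_n]$. We write $\|\cdot\|_\infty$ for the norm of $L^\infty(\Gamma)$. The main result is a local error bound.

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass:obs}--\ref{ass:data}, on every mesh \eqref{mesh},
\begin{equation}\label{main}
\max_{1\le i\le s}\|\lambda(t_{n,i})-\Lambda_{n,i}\|_\infty\le C\,\mathcal E_n,\qquad
\mathcal E_n:=\sum_{j=1}^n\frac{\tau_j}{(t_n-t_{j-1})^2}\Big(\frac{\tau_j}{t_j}\Big)^{s+1}\omega(t_j).
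\end{equation}
Moreover, $\|\lambda(t)-\lambda_\Delta(t)\|_\infty\le C(1+t_n)\mathcal E_n$ for $t\in(t_{n-1},t_n]$ and $n\ge2$. This also holds for $n=1$ if $\omega(t)/t$ is nondecreasing on $(0,t_1]$. The constant $C$ depends only on $\Gamma$, $d$, $s$ and $c_\Delta$.
\end{theorem}

Two choices of mesh give the counterparts of the two lower bounds in Theorem~\ref{thm:lower}.

\begin{theorem}\label{thm:graded}
Let Assumptions~\ref{ass:obs} and \ref{ass:RK} hold.
\begin{enumerate}[label=(\roman*)]
\item Let $g(t)=t^\beta\tilde g(t)$ for $t>0$, with $\beta\ge0$ and $\tilde g$ smooth. On the graded mesh $t_n=T(n/N)^\gamma$ with $\gamma\ge\max\{1,s/(\beta+1)\}$,
\[
\max_i\|\lambda(t_{n,i})-\Lambda_{n,i}\|_\infty\le C\,t_n^{\beta-1}n^{-s}.
\]
If in addition $\beta>1$ and $\gamma\ge s/(\beta-1)$, then $\sup_{0<t\le T}\|\lambda(t)-\lambda_\Delta(t)\|_\infty\le CN^{-s}$.
\item Let $g(t)=g_0(t/\eps)$ with $g_0\in C_c^\infty(0,1)$ and $0<\eps\le1$. On the geometric mesh $t_n=\eps(e^{nh}-1)$, where $h=N^{-1}\log(1+T/\eps)\le1/2$,
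\[
\|\lambda(t)-\lambda_\Delta(t)\|_\infty\le\frac{C\,h^s}{t+\eps},\qquad 0<t\le T .
\]
\end{enumerate}
The constants are independent of $n$, $N$ and $\eps$.
\end{theorem}

In retarded time, very few spatial unknowns are needed.

\begin{theorem}\label{thm:full}
Let Assumptions~\ref{ass:obs} and \ref{ass:RK} hold and let $\delta>0$. For every mesh \eqref{mesh} with $\tau_{\min}\le1$ there is an explicit boundary element space $X_h$, with $\dim X_h\le C_\delta\tau_{\min}^{-\delta}$, such that the Galerkin stage values $\Lambda^h_{n,i}\in X_h$ satisfy
\[
\max_{n,i}\|\Lambda_{n,i}-\Lambda_{n,i}^h\|_\infty\le C\,\tau_{\min}^{m}\sup_{[0,T]}|g|\qquad\text{for every }m\ge1 .
\]
Here $C$ depends only on $m$, $\delta$, $\Gamma$, $d$, $s$ and $T$.
\end{theorem}

\begin{remark}
For $\beta>1$ and any $\delta>0$, Theorems~\ref{thm:graded} and \ref{thm:full} give the uniform error $O(N^{-s})$ with $O(N^{1+\delta})$ space--time unknowns in total. For example, if $g=t^{3/2}$ and $s=5$, the order is $5$, while in physical time it cannot exceed $1$. For a discontinuous wave ($\beta=0$) the order is $s$ at every positive retarded time. A pulse is resolved to relative accuracy $\mathrm{tol}$ with $O(\mathrm{tol}^{-1/s}\log(2/\eps))$ steps and $O((\eps\,\mathrm{tol})^{-\delta})$ spatial unknowns.
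\end{remark}

\begin{remark}
Since $\int_\Gamma|x-y|^{-1}d\Gamma_y$ is bounded on $\bR^3$, every uniform bound for $\lambda-\lambda_\Delta$ carries over to the retarded potential of the computed density. The scattered field is thus approximated to the same order at all exterior points with $\theta-d\cdot x\le T$, including those on the reflected front.
\end{remark}

The proof has three parts. First, an energy identity shows that the transfer operator of \eqref{ret} is coercive. This adapts the argument of Bamberger and Ha Duong \cite{BH} to time levels that may be characteristic. Second, the solution operator of \eqref{ret} satisfies symbol estimates in the right half-plane. We derive these from the high-frequency expansion of Melrose and Taylor \cite{MT}, which we quote. This operator is not sectorial: already for the sphere it has poles in every sector wider than the half-plane. Third, we extend the sectorial error analysis to such operators. The real inversion formula used in \cite{GL} is replaced by an area integral, of the kind used for functional calculi in \cite{Dy,BGT}. The defect recursion is that of \cite{LO,GL}.

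The change of time variable is the time-domain form of phase extraction, which is well established for the Helmholtz equation at one fixed frequency; see \cite{BGMR,DGS,EE} and, in three dimensions, \cite{GH}. The refinement of $X_h$ towards the shadow boundary follows that literature. Temporal basis functions delayed by the arrival time of the incident wave have also been used in computational electromagnetics, to our knowledge without a stability or convergence analysis.

The convergence theory does not cover general nonconvex obstacles, although Corollary~\ref{cor:multi} extends the time discretization to collections of convex ones. We assume that the Galerkin integrals are computed exactly, and we report no numerical experiments.

Section~\ref{sec:method} defines the method and Section~\ref{sec:stab} proves its stability. Section~\ref{sec:time} contains the analysis of the time discretization, Section~\ref{sec:space} that of the full discretization, and Section~\ref{sec:lower} the lower bounds.

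\section{Runge--Kutta based gCQ in retarded time}\label{sec:method}

Let $\bC_+=\{\Re z>0\}$. The Radau IIA method \cite{HW} has abscissas $0<c_1<\dots<c_s=1$, stage order $s$ and classical order $2s-1\ge s+1$. The spectrum of its matrix $\Av$ lies in $\bC_+$. Its stability function $R(z)=\ev_s^\top(\Iv-z\Av)^{-1}\bone$ satisfies $|R(z)|\le1$ for $\Re z\le0$. Here $\bone=(1,\dots,1)^\top$ and $\ev_s=(0,\dots,0,1)^\top$.

Put $t_{n,i}=t_{n-1}+c_i\tau_n$, and $\vv_n=(v(t_{n,i}))_{i=1}^s$ for a function $v$. The discrete derivative
\[
[\pd\vv]_n=(\tau_n\Av)^{-1}\big(\vv_n-\bone\,\ev_s^\top\vv_{n-1}\big),\qquad\vv_0:=\mathbf 0,
\]
is a block lower bidiagonal matrix with spectrum in $\bC_+$. If $K$ is analytic in $\bC_+$, with vector or operator values, then the gCQ approximation of the convolution operator $K(\partial_t)$ is
\[
K(\pd)=\frac1{2\pi i}\oint K(z)\otimes(z-\pd)^{-1}\,dz ,
\]
where the contour surrounds the spectrum. The blocks of this lower triangular matrix are the gCQ weights of \cite{LS16,GL}. The composition rule $(K_1K_2)(\pd)=K_1(\pd)K_2(\pd)$ holds. The vector $(\pd-z)^{-1}\gv$ consists of the Runge--Kutta stages for $y'=zy+g$, $y(0)=0$.

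Let now $\Gamma$ be a Lipschitz boundary. An \emph{arrival time} is a real function $\phi$ on $\Gamma$ with $|\phi(x)-\phi(y)|\le|x-y|$. We set
\begin{equation}\label{Vphi}
V_\phi(z)\mu(x)=\int_\Gamma\frac{e^{-z(|x-y|-\phi(x)+\phi(y))}}{4\pi|x-y|}\,\mu(y)\,d\Gamma_y .
\end{equation}
Thus $V_\phi(z)=e^{z\phi}V_0(z)e^{-z\phi}$ is an analytic family of operators from $H^{-1/2}(\Gamma)$ to $H^{1/2}(\Gamma)$. We write $\|\cdot\|_{\pm1/2}$ for the norms and $\langle\cdot,\cdot\rangle$ for the bilinear duality pairing.

\begin{definition}
Let $X_h$ be a closed subspace of $H^{-1/2}(\Gamma)$. The gCQ approximation in retarded time to the solution of $V_\phi(\partial_t)\lambda=f$ consists of the vectors $\Lv_n^h\in X_h^s$ such that
\begin{equation}\label{scheme}
\big\langle[V_\phi(\pd)\Lv^h]_n,\bar\mu\big\rangle=\langle\fv_n,\bar\mu\rangle\qquad\text{for all }\mu\in X_h,\quad n=1,\dots,N .
\end{equation}
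For $X_h=H^{-1/2}(\Gamma)$ we omit the index $h$.
\end{definition}

Equation \eqref{ret} is the case $\phi(x)=d\cdot x$, $f(t,x)=g(t)$. For this case define
\begin{equation}\label{Phi}
\Phi(z)=V_\phi(z)^{-1}1,
\end{equation}
and let $\Phi_h(z)\in X_h$ be its Galerkin approximation. Both exist by Lemma~\ref{lem:coercive} below. The composition rule gives
\begin{equation}\label{solrep}
\lambda=\Phi(\partial_t)g,\qquad\Lv=\Phi(\pd)\gv,\qquad\Lv^h=\Phi_h(\pd)\gv .
\end{equation}
The function $\Phi$ appears only in the analysis. The algorithm uses the kernel \eqref{Vphi}.

\section{Stability}\label{sec:stab}

In this section $\Gamma$ is any Lipschitz boundary and $\phi$ is any arrival time.

\begin{lemma}\label{lem:coercive}
There are $c,C>0$, depending only on $\Gamma$, such that for $\sigma=\Re z>0$,
\[
\|V_\phi(z)\mu\|_{1/2}\le C\frac{|z|}{\sigma}\|\mu\|_{-1/2},\qquad
\Re\big(z\langle V_\phi(z)\mu,\bar\mu\rangle\big)\ge\frac{c\,\sigma}{|1+z|^2}\|\mu\|_{-1/2}^2 .
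\]
In particular, every Galerkin discretization of $V_\phi(z)$ has an analytic inverse, of norm at most $C|1+z|^3/\sigma$.
\end{lemma}

\begin{proof}
Extend $\phi$ to a bounded function on $\bR^3$ with $|\nabla\phi|\le1$. The single layer potential $u\in H^1(\bR^3)$ of $e^{-z\phi}\mu$ satisfies $\int(\nabla u\cdot\nabla v+z^2uv)=\langle e^{-z\phi}\mu,v\rangle$ for all $v\in H^1(\bR^3)$. The function $w=e^{z\phi}u$ has the trace $V_\phi(z)\mu$. Taking $v=e^{z\phi}\bar\chi$ with $\chi\in H^1(\bR^3)$ gives
\begin{equation}\label{weak}
\int_{\bR^3}\nabla w\cdot\nabla\bar\chi+z\,\nabla\phi\cdot(\bar\chi\nabla w-w\nabla\bar\chi)+z^2(1-|\nabla\phi|^2)\,w\bar\chi=\langle\mu,\bar\chi\rangle .
\end{equation}
For $\chi=w$ the middle term is $z$ times a purely imaginary number. Multiplying by $\bar z$ and taking real parts, we obtain
\[
\Re\big(z\langle V_\phi(z)\mu,\bar\mu\rangle\big)=\sigma W^2,\qquad W^2:=\int_{\bR^3}|\nabla w|^2+|z|^2(1-|\nabla\phi|^2)|w|^2 .
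\]
Let $B$ be a ball containing $\overline\Omega$. Sobolev's inequality gives $\|w\|_{H^1(B)}\le CW$. Hence $\sigma W^2\le C|z|\,\|\mu\|_{-1/2}W$, which proves the first bound. For $\chi$ supported in $B$, the left-hand side of \eqref{weak} is at most $C(1+|z|)W\|\chi\|_{H^1}$ in modulus. Therefore $\|\mu\|_{-1/2}\le C|1+z|W$, which proves the second bound. The last claim follows from the Lax--Milgram lemma.
\end{proof}

\begin{lemma}\label{lem:line}
There is $c_0>0$ with the following property. Let $F$ be analytic in $\bC_+$, and suppose that $\|F(z)\|\le M|1+\vartheta z|^m$ for $\Re z\ge c_0/T$, where $\vartheta>0$ and $m\ge0$ is an integer. Then, on every mesh \eqref{mesh},
\[
\max_n\|[F(\pd)\fv]_n\|\le\frac{CM}{\vartheta}\sum_{j=1}^N\tau_j\big\|[(1+\vartheta\pd)^{m+2}\fv]_j\big\| ,
\]
where $c_0$ and $C$ depend only on $s$.
\end{lemma}

\begin{proof}
Take $c_0$ smaller than the real parts of all eigenvalues of $\Av^{-1}$, and let $\sigma=c_0/T$. Both $(\Iv-z\Av)^{-1}$ and $R'(z)$ are bounded for $\Re z\le c_0$. On the line $\Re z=\sigma$ we thus have $|R(\tau_jz)|\le e^{C\sigma\tau_j}$, and the Runge--Kutta recursion gives $\|[(\pd-z)^{-1}\vv]_n\|\le C\sum_j\tau_j\|\vv_j\|$. For $F_0(z)=F(z)(1+\vartheta z)^{-m-2}$, Cauchy's theorem gives
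\[
F_0(\pd)=\frac1{2\pi i}\int_{\sigma+i\bR}F_0(z)\otimes(\pd-z)^{-1}dz .
\]
The integral of $\|F_0\|$ over this line is at most $\pi M/\vartheta$. Now apply the composition rule.
\end{proof}

The two lemmas, with $\vartheta=1$ and $m=3$, yield unconditional stability.

\begin{theorem}\label{thm:stab}
For every Lipschitz obstacle, arrival time $\phi$, closed subspace $X_h$ and mesh \eqref{mesh}, the scheme \eqref{scheme} has a unique solution. With $C$ depending only on $\Gamma$ and $s$,
\[
\max_n\|\Lv_n^h\|_{-1/2}\le CT\sum_{j=1}^N\tau_j\big\|[(1+\pd)^5\fv]_j\big\|_{1/2}.
\]
\end{theorem}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:graded}}\label{sec:time}

We first treat an abstract class of transfer functions and then show that it contains $\Phi$.

\begin{assumption}\label{ass:K}
The function $K$ is analytic in $\bC_+$, with values in a Banach space, and
\[
\|K(z)\|\le M_0(1+|z|),\qquad\|K^{(j)}(z)\|\le M_j|z|^{1-j}\quad(j\ge1),\qquad z\in\bC_+ .
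\]
\end{assumption}

No analytic continuation beyond $\bC_+$ is assumed. For $\zeta\in\bC_+$ we write
\[
\varrho=|\zeta|,\qquad\kappa=\Re\zeta/|\zeta|\in(0,1],
\]
and $dA$ denotes area measure.

\subsection{Error representation on the half-plane}

The next lemma writes $K$ as a superposition of resolvents $(z+\zeta)^{-1}$. Weakly damped modes, those with small $\kappa$, occur with a weight that vanishes to any prescribed order.

\begin{lemma}\label{lem:rep}
Let $K$ satisfy Assumption~\ref{ass:K}, let $m\ge1$, and put
\[
G(\zeta)=\frac{(-1)^{m+1}}{\pi\,m!}(2\Re\zeta)^mK^{(m+1)}(\bar\zeta).
\]
Then $\|G(\zeta)\|\le C\kappa^m$, and for all $z,z_0\in\bC_+$,
\begin{equation}\label{rep}
K(z)=K(z_0)+K'(z_0)(z-z_0)+\int_{\bC_+}G(\zeta)\frac{(z-z_0)^2}{(z_0+\zeta)^2(z+\zeta)}\,dA(\zeta).
\end{equation}
\end{lemma}

\begin{proof}
The bound on $G$ is immediate. Extend $K$ to $\Re w<0$ by
\[
\tilde K(w)=\sum_{j=0}^m\frac{(w+\bar w)^j}{j!}K^{(j)}(-\bar w).
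\]
By Assumption~\ref{ass:K}, the first derivatives of $\tilde K$ are bounded in both open half-planes, and $\tilde K(w)-K(-\bar w)=O(|\Re w|)$. Hence $\tilde K$ is Lipschitz continuous on $\bC$. Its derivative $\partial_{\bar w}\tilde K$ vanishes in $\bC_+$. At $w=-\zeta$ the derivative is a telescoping sum equal to $\pi G(\zeta)$.

Apply the Cauchy--Pompeiu formula on a large disc and subtract the Taylor polynomial of degree one at $z_0$. This replaces the kernel $(z+\zeta)^{-1}$ by
\begin{equation}\label{partial}
\frac1{z+\zeta}-\frac1{z_0+\zeta}+\frac{z-z_0}{(z_0+\zeta)^2}=\frac{(z-z_0)^2}{(z_0+\zeta)^2(z+\zeta)} .
\end{equation}
The new kernel is $O(\varrho^{-3})$ and $\tilde K$ grows at most linearly. The boundary term therefore tends to zero as the radius increases.
\end{proof}

Let $y(\zeta,t)$ solve $y'=-\zeta y+g$, $y(\zeta,0)=0$.

\begin{lemma}\label{lem:ode}
Under Assumptions~\ref{ass:RK} and \ref{ass:data} there are $b\in(0,1]$ and $C$ such that, for all $\zeta\in\bC_+$,
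\begin{gather}
\|(\Iv+\zeta\Av)^{-1}\|\le\frac C{1+\varrho},\qquad|R(-\zeta)|\le\frac1{1+b\kappa\varrho},\label{Rb}\\
|\partial_t^jy(\zeta,t)|\le C\kappa^{-j-1}\,\frac{t^{1-j}\omega(t)}{1+\varrho t},\qquad0\le j\le s+2 .\label{yb}
\end{gather}
\end{lemma}

\begin{proof}
The first bound holds because the spectrum of $\Av$ lies in $\bC_+$. It implies the second for large $\varrho$. The function $R(-\zeta)$ maps $\bC_+$ into the unit disc, so the Schwarz--Pick lemma gives $1-|R(-\zeta)|\ge c\,(1-|\zeta-1|/|\zeta+1|)$. For bounded $\zeta$ this is at least $c'\Re\zeta$, which completes the proof of \eqref{Rb}.

Next, differentiate $y(\zeta,t)=t\int_0^1e^{-\zeta t\xi}g(t(1-\xi))\,d\xi$. Assumption~\ref{ass:data} gives
\[
t^j|\partial_t^jy|\le Ct\omega(t)\int_0^1(1+\varrho t\xi)^je^{-\kappa\varrho t\xi}d\xi\le C\kappa^{-j}\frac{t\omega(t)}{1+\kappa\varrho t},
\]
and \eqref{yb} follows.
\end{proof}

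Fix $m=s+5$ and $z_0>0$, and let $u=K(\partial_t)g$. By causality we may continue $g$ beyond $T$ as a bounded function. Since $|y|\le\sup|g|/(\kappa\varrho)$, the integral $\int G(\zeta)(z_0+\zeta)^{-2}y(\zeta,t)\,dA$ converges uniformly in $t$. Comparing Laplace transforms with \eqref{rep} shows that, for $t>0$,
\begin{equation}\label{urep}
u=K(z_0)g+K'(z_0)(g'-z_0g)+\int_{\bC_+}\frac{G(\zeta)}{(z_0+\zeta)^2}\,(\partial_t-z_0)^2y(\zeta,\cdot)\,dA(\zeta).
\end{equation}
Differentiation under the integral is justified by \eqref{yb}. If we differentiate \eqref{urep} $j$ times and then choose $z_0=1/t$, we obtain
\begin{equation}\label{ureg}
\|u^{(j)}(t)\|\le C(1+t)\,t^{-1-j}\omega(t),\qquad0\le j\le s .
\end{equation}

Identity \eqref{rep} also holds with the matrix $\pd$ in place of $z$. Let $\mathbf y$ and $\gv'$ be the stage samples of $y(\zeta,\cdot)$ and $g'$, and define
\[
\dv_n=\gv_n'-[\pd\gv]_n,\qquad\Ev_n(\zeta)=\mathbf y_n-[(\pd+\zeta)^{-1}\gv]_n .
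\]
Subtracting the discrete identity from \eqref{urep} and using \eqref{partial}, we arrive at
\begin{equation}\label{errrep}
\mathbf u_n-[K(\pd)\gv]_n=K'(z_0)\dv_n+\int_{\bC_+}G(\zeta)\Big(\Ev_n(\zeta)+\frac{\dv_n}{(z_0+\zeta)^2}\Big)dA(\zeta).
\end{equation}
The parameter $z_0$ is free. To estimate step $n$ we take $z_0=1/\tau_n$.

\subsection{Convergence analysis for symbols of order one}

\begin{proposition}\label{prop:abstract}
Under Assumptions~\ref{ass:RK}, \ref{ass:data} and \ref{ass:K},
\[
\|\mathbf u_n-[K(\pd)\gv]_n\|\le C\,\mathcal E_n ,
\]
with $\mathcal E_n$ as in \eqref{main}. The constant depends only on $s$, $c_\Delta$ and $M_1,\dots,M_{s+6}$.
\end{proposition}

\begin{proof}
Put $\omega_n=(\tau_n/t_n)^{s+1}\omega(t_n)$. We write $X\lesssim Y$ for $X\le C\kappa^{-s-3}Y$.

\emph{Defects.} For a function $v$ on $(0,T]$ define
\[
\Dv_n[v]=\vv_n-v(t_{n-1})\bone-\tau_n\Av\vv_n',\qquad d_n[v]=\ev_s^\top\Dv_n[v],
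\]
with the convention $v(t_0)=0$. For $n\ge2$, the stage order and the classical order give
\[
\|\Dv_n[v]\|\le C\tau_n^{s+1}\max_{[t_{n-1},t_n]}|v^{(s+1)}|,\qquad|d_n[v]|\le C\tau_n^{s+2}\max_{[t_{n-1},t_n]}|v^{(s+2)}| .
\]
As $t_n\le(1+c_\Delta)t_{n-1}$, it follows from \eqref{yb} that
\begin{equation}\label{defects}
\|\Dv_n[g]\|\le C\omega_n,\quad\|\Dv_n[y]\|\lesssim\frac{\omega_n}\varrho,\quad\|\Dv_n[y']\|\lesssim\frac{\omega_n}{\varrho\tau_n},\quad|d_n[y]|\lesssim\omega_n\tau_n .
\end{equation}
These bounds also hold for $n=1$. In that case $\omega_1=\omega(t_1)$, all stage points lie in $[c_1t_1,t_1]$, and each term of the defect can be estimated separately.

The errors are related to the defects by
\[
\dv_n=-(\tau_n\Av)^{-1}\Dv_n[g],\qquad\Ev_n=(\Iv+\tau_n\zeta\Av)^{-1}\big(e_{n-1}\bone+\Dv_n[y]\big),
\]
where $e_n=\ev_s^\top\Ev_n$ and $e_0=0$. The first term of \eqref{errrep} is thus at most $C\omega_n/\tau_n$, which is a multiple of the term $j=n$ of $\mathcal E_n$. We split the bracket in \eqref{errrep} as $\Hv_n^1+\Hv_n^2$, where
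\[
\Hv_n^1=(\Iv+\tau_n\zeta\Av)^{-1}\Dv_n[y]+\frac{\dv_n}{(z_0+\zeta)^2},\qquad\Hv_n^2=(\Iv+\tau_n\zeta\Av)^{-1}\bone\,e_{n-1}.
\]

\emph{The current step.} If $\varrho\tau_n\le1$, then \eqref{defects} gives $\|\Hv_n^1\|\lesssim\omega_n/\varrho$. If $\varrho\tau_n\ge1$, the leading terms of $\Hv_n^1$ cancel. Indeed, $\zeta y=g-y'$ implies $\zeta\Dv_n[y]=\Dv_n[g]-\Dv_n[y']$, so that
\[
\Hv_n^1=\Big[\frac{(\Iv+\tau_n\zeta\Av)^{-1}}{\zeta}-\frac{(\tau_n\Av)^{-1}}{(z_0+\zeta)^2}\Big]\Dv_n[g]-\frac{(\Iv+\tau_n\zeta\Av)^{-1}}{\zeta}\Dv_n[y'] .
\]
Both matrices in the square bracket equal $(\tau_n\Av)^{-1}\zeta^{-2}+O(\tau_n^{-2}\varrho^{-3})$. Hence $\|\Hv_n^1\|\lesssim\omega_n\tau_n^{-2}\varrho^{-3}$. Since $\|G\|\le C\kappa^{s+5}$, polar coordinates give
\[
\int_{\bC_+}\|G\|\,\|\Hv_n^1\|\,dA\le C\omega_n\Big(\int_0^{1/\tau_n}d\varrho+\int_{1/\tau_n}^\infty\frac{d\varrho}{\tau_n^2\varrho^2}\Big)\le\frac{C\omega_n}{\tau_n}.
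\]

\emph{The earlier steps.} We have $e_j=R(-\tau_j\zeta)e_{j-1}+\ell_j$ with $\ell_j=\ev_s^\top(\Iv+\tau_j\zeta\Av)^{-1}\Dv_j[y]$. For $\varrho\tau_j\le1$ we use $|\ell_j|\le|d_j[y]|+C\varrho\tau_j\|\Dv_j[y]\|$, and otherwise we use \eqref{Rb}. In both cases \eqref{defects} yields
\[
|\ell_j|\lesssim\frac{\omega_j\tau_j}{(1+\varrho\tau_j)^2}.
\]
With $\xi=b\kappa\varrho\le\varrho$, it follows from \eqref{Rb} that
\[
\|\Hv_n^2\|\lesssim\sum_{j=1}^{n-1}\frac{\omega_j\tau_j}{(1+\xi\tau_j)^2\prod_{l=j+1}^n(1+\xi\tau_l)} .
\]
The list $\tau_j,\tau_j,\tau_{j+1},\dots,\tau_n$ has at least three entries, and neighbouring entries differ by a factor of at most $c_\Delta$. Sort the entries into three classes by their position modulo $3$. Every entry lies within two positions of a member of each class, so each class has sum at least $(t_n-t_{j-1})/(5c_\Delta^2)$. The denominator above is therefore at least $(1+c\kappa\varrho(t_n-t_{j-1}))^3$. Now
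\[
\int_0^\infty\frac{\varrho\,d\varrho}{(1+c\kappa\varrho(t_n-t_{j-1}))^3}=\frac{C}{\kappa^2(t_n-t_{j-1})^2},
\]
and the total factor $\kappa^{-s-5}$ is absorbed by $G$. Thus
\[
\int_{\bC_+}\|G\|\,\|\Hv_n^2\|\,dA\le C\sum_{j=1}^{n-1}\frac{\omega_j\tau_j}{(t_n-t_{j-1})^2}.
\]
Adding the three contributions to \eqref{errrep} proves the proposition.
\end{proof}

\subsection{Convergence analysis for the scattering problem}

Let Assumption~\ref{ass:obs} hold. The function $\Phi(z)$ in \eqref{Phi} equals $e^{zd\cdot x}\partial_\nu u^{\mathrm{tot}}$, where $u^{\mathrm{tot}}$ is the total field for $-\Delta+z^2$ with incident wave $e^{-zd\cdot x}$. The exterior Dirichlet problem in $\bR^3$ has no scattering poles with $\Re z\ge0$ \cite[Chapter V]{LP}. By elliptic regularity, $\Phi$ is therefore analytic in a neighbourhood of $\overline{\bC_+}$, with values in $C^m(\Gamma)$ for every $m$. It satisfies $\Phi(\bar z)=\overline{\Phi(z)}$. At $z=-ik$ it is the amplitude $e^{-ikd\cdot x}\partial_\nu u^{\mathrm{tot}}$ of the Helmholtz problem with wavenumber $k$.

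We use the following result of Melrose and Taylor \cite[Section 9]{MT}, combined by a partition of unity with the geometrical optics expansion on the illuminated side and the rapid decay in the shadow. For statements on the whole boundary see also \cite{ER,ABER}.

\begin{theorem}[Melrose and Taylor]\label{thm:MT}
There are functions $\Psi\in C^\infty(\bR)$ and $b_{jl},c_l,Z\in C^\infty(\Gamma)$ with the following properties. The function $\Psi$ satisfies $|\Psi^{(j)}(\xi)|\le C_j(1+|\xi|)^{1-j}$ for all $j\ge0$. The quotient $Z/(d\cdot\nu)$ is real, smooth and nowhere zero. For every $m$ there is $m'$ such that, for $k\ge1$,
\begin{equation}\label{MT}
\Phi(-ik)=\sum_{0\le j,l\le m'}k^{2/3-2j/3-l}\,b_{jl}\,\Psi^{(j)}(k^{1/3}Z)+\sum_{0\le l\le m'}k^{1-l}c_l+\rho_m ,
\end{equation}
where $\rho_m$ and its derivatives in $(k,x)$ of order at most $m$ are $O(k^{-m})$. Moreover, $\Phi(-ik)/(-ik)\to2|d\cdot\nu|$ as $k\to\infty$, locally uniformly on the illuminated side $\{d\cdot\nu<0\}$.
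\end{theorem}

\begin{proposition}\label{prop:symbol}
For all $j\ge0$ and $\Re z\ge0$,
\begin{equation}\label{symbol}
\|\Phi^{(j)}(z)\|_\infty\le C_j(1+|z|)^{1-j}.
\end{equation}
Moreover, $\Phi(z)/z\to2|d\cdot\nu|$ as $z\to\infty$ in $\bC_+$, locally uniformly on the illuminated side.
\end{proposition}

\begin{proof}
On functions of $\xi=k^{1/3}Z(x)$, the operator $k\partial_k$ acts as $\frac13\xi\partial_\xi$, and this preserves the bounds on $\Psi^{(j)}$. Every term of \eqref{MT} therefore stays $O(k)$ under powers of $k\partial_k$, uniformly on $\Gamma$. Together with analyticity for bounded $k$ and conjugate symmetry, this proves \eqref{symbol} on the imaginary axis.

Let $\chi\in C^\infty(\Gamma)$ and $F(z)=(1+z)^{j-1}\langle\Phi^{(j)}(z),\chi\rangle$. On the axis, $|F|\le C_j\|\chi\|_{L^1}$. Lemma~\ref{lem:coercive} and Cauchy's estimates give $|F(z)|\le C_\chi(1+|z|)^q(1+1/\Re z)^q$ in $\bC_+$, for some integer $q$.

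To remove the singular factor, let $a\in\bR$ and apply the maximum principle to
\[
F(z)(z-ia-i)^q(z-ia+i)^q
\]
on the triangle with vertices $ia\pm i$ and $1+ia$. On each slanted side, one of the two added factors is a constant times $(\Re z)^q$ in modulus. We obtain $|F(\sigma+ia)|\le C_\chi(1+|a|)^q$ for $0\le\sigma\le1$. So $F$ grows at most polynomially in $\overline{\bC_+}$, and the Phragm\'en--Lindel\"of principle gives $|F|\le C_j\|\chi\|_{L^1}$ there. By duality this is \eqref{symbol}.

Finally, at an illuminated point, the bounded analytic function $\Phi(z)/(1+z)$ tends to $2|d\cdot\nu|$ at both ends of the imaginary axis. By Poisson's formula it has the same limit in $\bC_+$, with the same uniformity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:symbol}, $K=\Phi$ satisfies Assumption~\ref{ass:K} in $L^\infty(\Gamma)$. Thus \eqref{main} follows from \eqref{solrep} and Proposition~\ref{prop:abstract}.

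It remains to bound the error of interpolating $\lambda$ at the stage points. For $n\ge2$, estimate \eqref{ureg} with $j=s$ bounds it by $C(1+t_n)\omega_n/\tau_n\le C(1+t_n)\mathcal E_n$. For $n=1$ it is at most $C\sup_{(0,t_1]}\|\lambda\|_\infty$. By \eqref{ureg} with $j=0$ and the hypothesis on $\omega(t)/t$, this is at most $C(1+t_1)\omega(t_1)/t_1=C(1+t_1)\mathcal E_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
In case (i) we can take $\omega(t)=Ct^\beta$, and $c_\Delta\le2^\gamma$. The first estimate follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:mesh}(i). The second follows because $t_n^{\beta-1}n^{-s}\le T^{\beta-1}N^{-s}$ when $\gamma(\beta-1)\ge s$.

In case (ii) we can take $\omega(t)=C\min\{1,t/\eps\}^{s+1}$. Here $c_\Delta\le e^{1/2}$ and $t_1\le\eps$, so Theorem~\ref{thm:main} applies on every step. Lemma~\ref{lem:mesh}(ii) gives the result.
\end{proof}

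\subsection{Several obstacles}

Let $\Omega$ be a finite union of obstacles $\Omega_j$ that satisfy Assumption~\ref{ass:obs} and have mutual distances at least $\delta_0>0$. Each reflected front now receives its own arrival time. Consider words $a=(a_0,\dots,a_m)$ with $a_i\ne a_{i-1}$, and put $\Gamma_a=\partial\Omega_{a_m}$ and $a'=(a_0,\dots,a_{m-1})$. For $m=0$ let $\phi_a(x)=d\cdot x$, and let $\Phi_a$ and $\Lv_a$ be those of the single obstacle $\Omega_{a_0}$. For $m\ge1$ define on $\Gamma_a$
\[
\phi_a(x)=\min_{y\in\Gamma_{a'}}\big(\phi_{a'}(y)+|x-y|\big),\qquad
B_a(z)\mu(x)=\int_{\Gamma_{a'}}\frac{e^{-z(\phi_{a'}(y)+|x-y|-\phi_a(x))}}{4\pi|x-y|}\mu(y)\,d\Gamma_y .
\]
Then $\phi_a$ is an arrival time, and the delay in $B_a$ is nonnegative. Let $\Phi_a=-V_{\phi_a}^{-1}B_a\Phi_{a'}$ and $\lambda_a=\Phi_a(\partial_t)g$. Substitution in \eqref{bie} shows that
\begin{equation}\label{series}
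\eta(\theta,x)=\sum_{a:\ x\in\Gamma_a}\lambda_a(\theta-\phi_a(x),x).
\end{equation}
Let $\theta_0=\min_\Gamma d\cdot x$. Since $\phi_a\ge\theta_0+m\delta_0$, only finitely many terms contribute for $\theta\le\theta_0+T$, and they are needed only at retarded times up to $T$. We compute them successively, all on the mesh $\Delta$, from
\[
V_{\phi_a}(\pd)\Lv_a=-B_a(\pd)\Lv_{a'} .
\]
Let $\eta_\Delta$ be the sum \eqref{series} formed with the interpolants of the $\Lv_a$.

\begin{corollary}\label{cor:multi}
Suppose that each $\Phi_a(-ik)$ has an expansion of the form \eqref{MT}, with some smooth real function $Z$. Then Theorems~\ref{thm:main} and \ref{thm:graded} hold for each $\lambda_a$. In particular, for $g=t^\beta\tilde g$ with $\beta>1$, and $\gamma\ge\max\{1,s/(\beta-1)\}$,
\[
\sup_{\theta\le\theta_0+T}\|\eta(\theta)-\eta_\Delta(\theta)\|_\infty\le CN^{-s}.
\]
\end{corollary}

\begin{proof}
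By the composition rule, $\Lv_a=\Phi_a(\pd)\gv$. Up to the factor $e^{z\phi_a}$, the function $\Phi_a$ is the normal derivative of the total field for the single obstacle $\Omega_{a_m}$, with an incident field radiated from $\Gamma_{a'}$. By induction on $m$, it is analytic near $\overline{\bC_+}$. In $\bC_+$, the operator $B_a(z):L^\infty(\Gamma_{a'})\to H^{1/2}(\Gamma_a)$ has norm at most $C(1+|z|)$. Lemma~\ref{lem:coercive} and \eqref{symbol} for $\Phi_{a'}$ then give the a priori bound needed in the proof of Proposition~\ref{prop:symbol}. That proof yields \eqref{symbol} for $\Phi_a$, and the rest of the argument is unchanged.
\end{proof}

The hypothesis of the corollary is the uniform expansion of the multiple scattering iterates. It is derived in \cite{ABER}, following the two-dimensional case \cite{ER}, when no obstacle meets the convex hull of two others and no obstacle meets the shadow of another. Such configurations have trapped rays.

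\section{Proof of Theorem~\ref{thm:full}}\label{sec:space}

By Assumption~\ref{ass:obs}, the Gauss map $\nu$ is a diffeomorphism from $\Gamma$ onto the unit sphere. We choose coordinates with $\nu_3=d\cdot\nu$. For integers $L,r\ge1$, divide $\Gamma$ into the $2L+1$ bands
\[
\{|\nu_3|\le2^{-L}\},\qquad\{2^{-l}\le\pm\nu_3\le2^{1-l}\},\quad l=1,\dots,L .
\]
Let $X_h$ consist of the functions that are, on each band, polynomials in $\nu$ of degree at most $r$. Its dimension is $(2L+1)(r+1)^2$. Put $\vartheta=8^{-L}$.

\begin{lemma}\label{lem:space}
For all $v\in X_h$, all $m\ge1$ and all $z\in i\bR$,
\begin{gather}
\|v\|_\infty\le C\vartheta^{-1/2}r^3\|v\|_{-1/2},\label{inv}\\
\inf_{\mu\in X_h}\|\Phi(z)-\mu\|_\infty\le C_m\,r^{-m}|1+z|\,|1+\vartheta z|^m .\label{approx}
\end{gather}
\end{lemma}

\begin{proof}
We work on the sphere. Every point of a band is the vertex of a geodesic sector, of fixed aperture and radius $c2^{-L}$, that lies in the band. Along a great circle, a polynomial in $\nu$ of degree $r$ is a trigonometric polynomial of degree at most $r$. Markov's inequality for trigonometric polynomials on an arc \cite[Section 5.1]{BE} gives $|\nabla v|\le C2^Lr^2\|v\|_\infty$ on each band.

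Let $|v|$ attain its supremum at a point $x_0$ of a closed band, and put $\rho=2^{-L}r^{-2}$. Then $|v-v(x_0)|\le\frac12\|v\|_\infty$ on a sector of radius $c\rho$ at $x_0$. This sector supports a function $\chi\ge0$ with $\int\chi\ge c\rho^2$ and $\|\chi\|_{1/2}\le C\rho^{1/2}$. Testing $v$ with $\chi$ gives $\|v\|_\infty\le C\rho^{-3/2}\|v\|_{-1/2}$, which is \eqref{inv}.

For \eqref{approx}, let $z=-ik$ with $k\ge1$, and write $Z=\nu_3a(\nu)$. Extend $a$, $b_{jl}$ and $c_l$ smoothly to the cube $[-1,1]^3$, keeping $a$ nonzero, and extend $\rho_m$ with bounded $C^m$ norm. Then \eqref{MT} defines an extension of $\Phi(-ik)$. Each band lies in a box $[-1,1]^2\times I$, and we rescale $I$ to unit length.

On an outer band, $|I|$ is comparable to $|\nu_3|$. Each derivative of $\xi=k^{1/3}\nu_3a$ in the rescaled variables is then $O(|\xi|)$. By the bounds on $\Psi$, the derivatives of the extension up to order $m$ are $O(k)$. On the central band, the derivatives of $\xi$ are $O(k^{1/3}2^{-L})=O(1+\vartheta k)$. Those of the extension are therefore $O(k(1+\vartheta k)^m)$. Jackson's theorem on a box now gives \eqref{approx}. The case $k\le-1$ follows by conjugation, and the case $|k|\le1$ from the boundedness of $\Phi$ in $C^m(\Gamma)$.
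\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Let $Q$ be the $L^2(\Gamma)$-orthogonal projection onto $X_h$. By \eqref{inv}, its norm in $L^\infty(\Gamma)$ is at most $C\vartheta^{-1/2}r^3$. Hence \eqref{approx} gives, on the imaginary axis,
\begin{equation}\label{Qerr}
\|(I-Q)\Phi(z)\|_\infty\le C_m\vartheta^{-1/2}r^{3-m}|1+z|\,|1+\vartheta z|^m .
\end{equation}
The function $(I-Q)\Phi(z)(1+z)^{-1}(1+\vartheta z)^{-m}$ is analytic and bounded in $\overline{\bC_+}$ by \eqref{symbol}. So \eqref{Qerr} holds in all of $\bC_+$.

Let $\Re z\ge c_0/T$. Galerkin orthogonality and Lemma~\ref{lem:coercive} give
\[
\|\Phi_h(z)-Q\Phi(z)\|_{-1/2}\le C|1+z|^4\|(I-Q)\Phi(z)\|_\infty .
\]
Combining this with \eqref{inv}, \eqref{Qerr} and $|1+z|\le\vartheta^{-1}|1+\vartheta z|$, we find
\[
\|\Phi(z)-\Phi_h(z)\|_\infty\le C_m\vartheta^{-6}r^{6-m}|1+\vartheta z|^{m+5}.
\]

Choose the least $L\ge1$ with $\vartheta\le\tau_{\min}$, and let $r=\lceil2^{\delta L}\rceil$. Then $\dim X_h\le C_\delta8^{\delta L}\le C_\delta\tau_{\min}^{-\delta}$. The matrix $1+\vartheta\pd$ is bounded in the maximum norm by a constant that depends only on $s$. By \eqref{solrep} and Lemma~\ref{lem:line},
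\[
\max_n\|\Lv_n-\Lv_n^h\|_\infty\le C_m\vartheta^{-7}r^{6-m}\sup_{[0,T]}|g| .
\]
Since $r\ge\vartheta^{-\delta/3}$ and $m$ is arbitrary, the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Choose a compact smooth arc $x(\varsigma)$, $\varsigma\in J=[\varsigma_0,\varsigma_0+|J|]$, on the illuminated side, parametrized so that $d\cdot x(\varsigma)=\varsigma$. Along it, $\eta(\theta,x(\varsigma))=\lambda(\theta-\varsigma,x(\varsigma))$.

For a signal $g(t)=g_0(t/\eps)$, with $\hat g_0$ the Laplace transform of $g_0$,
\[
\eps\lambda(\eps t)=\frac1{2\pi i}\int_{1+i\bR}\eps\,\Phi(z/\eps)\,\hat g_0(z)e^{zt}\,dz .
\]
If $g_0\in C_c^\infty(0,1)$, or $g_0(t)=t^\beta$ with $\beta>1$, then $z\hat g_0(z)$ is integrable on this line. Proposition~\ref{prop:symbol} and dominated convergence give, for fixed $t$ and uniformly on the arc,
\begin{equation}\label{front}
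\eps\lambda(\eps t,x)\to2|d\cdot\nu(x)|\,g_0'(t)\qquad(\eps\to0).
\end{equation}

\emph{Part (i).} Let $g=t^\beta$ and fix an integer $n>\beta$. By homogeneity, \eqref{front} gives $|\lambda(t,x)|\ge ct^{\beta-1}$ on the arc for small $t>0$. Estimate \eqref{ureg}, in which $s$ may now be taken as large as we like, gives $\|\partial_t^n\lambda(t)\|_\infty\le Ct^{\beta-1-n}$ for $0<t\le|J|$. Also, $\lambda(t)=0$ for $t\le0$.

Let $h=|J|/(2M+1)$, $\varsigma_l=\varsigma_0+lh$ and $0<\rho\le1/(2n)$. Define a $2M\times2M$ matrix by
\[
P_{jl}=\sum_{k=0}^n(-1)^k\binom nk\,\eta\big(\varsigma_j+(1-k)\rho h,\;x(\varsigma_l)\big),\qquad1\le j,l\le2M .
\]
Then $P_{jl}=0$ for $j<l$. For small $\rho$ we have $|P_{ll}|=|\lambda(\rho h,x(\varsigma_l))|\ge c(\rho h)^{\beta-1}$. For $j>l$, the entry is an $n$th difference of $\lambda$ at retarded times of at least $(j-l)h/2$, so
\[
|P_{jl}|\le C(\rho h)^{\beta-1}\rho^{n+1-\beta}(j-l)^{\beta-1-n}.
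\]
The last factor is summable in $j-l$. We can therefore fix $\rho$, independently of $M$, so that the off-diagonal part of $P$ has spectral norm at most $\frac12\min_l|P_{ll}|$. All singular values of $P$ are then at least $ch^{\beta-1}$.

If $\eta$ is replaced by $\sum_{j\le M}a_jv_j$, the same formula gives a matrix $\tilde P$ of rank at most $M$. The Frobenius norm of $P-\tilde P$ is thus at least $c\sqrt M\,h^{\beta-1}$. It is also at most $2M\cdot2^n$ times the supremum in the statement. This proves (i).

\emph{Part (ii).} The bound $|\eta|\le C/\eps$ follows from \eqref{ureg}. Let $E=\sup_{J\times\Gamma}|\eta-\tilde\eta|$. If the mesh has at most $|J|/(2\eps)$ steps, then $J$ contains an interval $(\varsigma-\eps,\varsigma+\eps)$ without mesh points. At $x(\varsigma)$, the density $\eta$ vanishes on the left half of this interval. The polynomial $\tilde\eta(\cdot,x(\varsigma))$ is hence bounded by $E$ on the left half, and by $C_sE$ on the whole interval. By \eqref{front}, $|\eta(\cdot,x(\varsigma))|$ exceeds $c/\eps$ somewhere in the right half. Therefore $(1+C_s)E\ge c/\eps$. \qed

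\appendix
\section{Estimates on the graded and geometric meshes}

\begin{lemma}\label{lem:mesh}
The quantity $\mathcal E_n$ in \eqref{main} satisfies the following bounds.
\begin{enumerate}[label=(\roman*)]
\item If $\omega(t)=t^\beta$ with $\beta\ge0$, and $t_n=T(n/N)^\gamma$ with $\gamma\ge\max\{1,s/(\beta+1)\}$, then $\mathcal E_n\le Ct_n^{\beta-1}n^{-s}$.
\item If $\omega(t)=\min\{1,t/\eps\}^{s+1}$, and $t_n=\eps(e^{nh}-1)$ with $h\le1/2$, then $\mathcal E_n\le Ch^s/(t_n+\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On any mesh,
\begin{equation}\label{weights}
\sum_{j=1}^n\frac{\tau_j}{(t_n-t_{j-1})^2}\le\frac1{\tau_n}+\int_{\tau_n}^\infty\frac{d\xi}{\xi^2}=\frac2{\tau_n}.
\end{equation}

In case (i), $t_j/j\le\tau_j\le\gamma t_j/j$. By \eqref{weights}, the terms with $j>n/2$ contribute at most $Cn^{-s-1}t_n^\beta/\tau_n\le Ct_n^{\beta-1}n^{-s}$. For $j\le n/2$ we have $t_n-t_{j-1}\ge t_n/2$ and $t_j^{\beta+1}\le t_n^{\beta+1}(j/n)^s$. These terms contribute at most
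\[
Ct_n^{-2}\sum_{j\le n/2}t_j^{\beta+1}j^{-s-2}\le Ct_n^{\beta-1}n^{-s}\sum_{j\ge1}j^{-2}.
\]

In case (ii), $\tau_j=(1-e^{-h})(t_j+\eps)$. Hence $(\tau_j/t_j)\min\{1,t_j/\eps\}\le2h$ and $\tau_n\ge h(t_n+\eps)/2$, and the claim follows from \eqref{weights}.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ABER} A.~Anand, Y.~Boubendir, F.~Ecevit and F.~Reitich. Analysis of multiple scattering iterations for high-frequency scattering problems. II: The three-dimensional scalar case. \emph{Numer. Math.}, 114:373--427, 2010.
\bibitem{BH} A.~Bamberger and T.~Ha Duong. Formulation variationnelle espace-temps pour le calcul par potentiel retard\'e de la diffraction d'une onde acoustique (I). \emph{Math. Methods Appl. Sci.}, 8:405--435, 1986.
\bibitem{BF} L.~Banjai and M.~Ferrari. Generalized convolution quadrature based on the trapezoidal rule. arXiv:2305.11134.
\bibitem{BGT} C.~Batty, A.~Gomilko and Y.~Tomilov. Functional calculi for sectorial operators and related function theory. \emph{J. Inst. Math. Jussieu}, 22, 2023.
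\bibitem{BE} P.~Borwein and T.~Erd\'elyi. \emph{Polynomials and Polynomial Inequalities}. Springer, 1995.
\bibitem{BGMR} O.~P. Bruno, C.~A. Geuzaine, J.~A. Monro and F.~Reitich. Prescribed error tolerances within fixed computational times for scattering problems of arbitrarily high frequency: the convex case. \emph{Philos. Trans. R. Soc. Lond. A}, 362:629--645, 2004.
\bibitem{CGLN} T.~Chaumont-Frelet, H.~Gimperlein, I.~Labarca-Figueroa and J.~Nick. A posteriori error estimates and space-adaptive mesh refinements for time-dependent scattering problems. arXiv:2509.04217.
\bibitem{DGS} V.~Dom\'inguez, I.~G. Graham and V.~P. Smyshlyaev. A hybrid numerical-asymptotic boundary integral method for high-frequency acoustic scattering. \emph{Numer. Math.}, 106:471--510, 2007.
\bibitem{Dy} E.~M. Dyn'kin. An operator calculus based on the Cauchy--Green formula. \emph{J. Soviet Math.}, 4:329--334, 1975.
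\bibitem{EE} F.~Ecevit and H.~H. Eruslu. A Galerkin BEM for high-frequency scattering problems based on frequency dependent changes of variables. arXiv:1609.02216.
\bibitem{ER} F.~Ecevit and F.~Reitich. Analysis of multiple scattering iterations for high-frequency scattering problems. I: The two-dimensional case. \emph{Numer. Math.}, 114:271--354, 2009.
\bibitem{GH} M.~Ganesh and S.~C. Hawkins. A fully discrete Galerkin method for high frequency exterior acoustic scattering in three dimensions. \emph{J. Comput. Phys.}, 230:104--125, 2011.
\bibitem{GL} J.~Guo and M.~Lopez-Fernandez. Runge--Kutta generalized Convolution Quadrature for sectorial problems. arXiv:2506.21242.
\bibitem{HW} E.~Hairer and G.~Wanner. \emph{Solving Ordinary Differential Equations II}. Springer, second revised edition, 2010.
\bibitem{LP} P.~D. Lax and R.~S. Phillips. \emph{Scattering Theory}. Academic Press, revised edition, 1989.
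\bibitem{LS13} M.~Lopez-Fernandez and S.~Sauter. Generalized convolution quadrature with variable time stepping. \emph{IMA J. Numer. Anal.}, 33:1156--1175, 2013.
\bibitem{LS16} M.~Lopez-Fernandez and S.~Sauter. Generalized convolution quadrature based on Runge--Kutta methods. \emph{Numer. Math.}, 133:743--779, 2016.
\bibitem{Lu94} C.~Lubich. On the multistep time discretization of linear initial-boundary value problems and their boundary integral equations. \emph{Numer. Math.}, 67:365--389, 1994.
\bibitem{LO} C.~Lubich and A.~Ostermann. Runge--Kutta methods for parabolic equations and convolution quadrature. \emph{Math. Comp.}, 60:105--131, 1993.
\bibitem{MT} R.~B. Melrose and M.~E. Taylor. Near peak scattering and the corrected Kirchhoff approximation for a convex obstacle. \emph{Adv. Math.}, 55:242--315, 1985.
\bibitem{Ri} A.~Rieder. A $p$-version of convolution quadrature in wave propagation. arXiv:2402.17712.
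\end{thebibliography}

\end{document}
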